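# Hitting times of small intervals for arbitrary recurrent random walks on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pène, Saussol and Zweimüller found the limit laws, as $\varepsilon\to0$, of the time a random walk needs to hit $(x-\varepsilon,x+\varepsilon)$, for jumps which are attracted to a stable law and satisfy Cramér's condition. We drop both assumptions. For any recurrent non-arithmetic walk, we give a necessary and sufficient condition on the characteristic function for their asymptotics to hold at every $x$. A second necessary and sufficient condition decides whether they hold, on a possibly different scale, at most $x$. We also classify the possible limit laws, and obtain the almost sure divergence rate at every target under a weak Cramér condition.

## 1. Introduction and results

Let $S_0:=0$ and $S_n:=X_1+\dots+X_n$, where the $X_i$ are i.i.d. real random variables with law $\mu$ and characteristic function $\varphi$. Our only standing assumptions are that the walk is recurrent and non-arithmetic, the latter meaning that $\varphi(t)\ne1$ for $t\neq0$. For $x\in\mathbb R$ and $\varepsilon>0$ set
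$$\mathbf T^x_\varepsilon:=\inf\{n\ge1:|S_n-x|<\varepsilon\},\qquad \Omega_x^*:=\{S_n\ne x\ \ \forall n\ge1\},\qquad q:=\mathbb P(\Omega^*_0).$$
As $\varepsilon\to0$, the hitting time diverges on $\Omega_x^*$ and stays bounded elsewhere. We have $\mathbb P(\Omega_x^*)=1$ for all but countably many $x$.

We speak of the *stable case* if $S_n/A_n$ converges in law to a stable variable $X$ of index $\alpha\in[1,2]$, with density $f_X$. We then write $1/\alpha+1/\beta=1$ and $G(n):=\sum_{j\le n}1/A_j$. In this case, and under Cramér's condition $\limsup_{|t|\to\infty}|\varphi(t)|<1$, Pène, Saussol and Zweimüller [12] proved that $\log\mathbf T^0_\varepsilon/\log(1/\varepsilon)\to\beta$ a.s. on $\Omega_0^*$. Their main result is that for every $x$, conditioned on $\Omega_x^*$,
$$2q\varepsilon\, f_X(0)\,\Gamma(1+1/\beta)\,G(\mathbf T_\varepsilon^x)\Longrightarrow Y_{1/\beta}.\tag{1}$$
Here $\Pr(Y_0\le y)=y/(1+y)$, and $Y_\kappa:=\mathcal E\mathcal G_\kappa^\kappa$ for $\kappa>0$, with $\mathcal E$ standard exponential and $\mathcal G_\kappa$ independent with Laplace transform $e^{-z^\kappa}$.

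Close returns of random walks go back to [5]; see also [4]. The planar case is treated in [11], where it is remarked that some condition of Cramér's type is needed. The same laws appear in infinite ergodic theory under regular variation hypotheses [2, 14], and fixed target sets are studied in [13]. Weak Cramér conditions and Diophantine jumps are considered in [1, 3, 9] for other purposes. We know of no earlier necessary and sufficient condition for (1).

Our results involve three functions. Let $k(x):=(1-\cos x)/(\pi x^2)$ be the Fejér kernel, and put
$$g(\lambda):=\sum_{n\ge0}\frac{\mathbb E[k(S_n)]}{(1+\lambda)^{n+1}}=\frac1{2\pi}\int_{-1}^1\frac{1-|t|}{1+\lambda-\varphi(t)}\,dt,$$
$$R(T):=\frac1\pi\int_1^T\operatorname{Re}\frac{1}{1-\varphi(t)}\,dt,\qquad m(T):=\min_{1\le t\le T}|1-\varphi(t)|.$$
By recurrence, $g$ is a decreasing bijection of $(0,\infty)$. In the stable case,
$$g(1/n)\sim f_X(0)\,\Gamma(1+1/\beta)\,G(n).\tag{2}$$

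We begin with the almost sure rate. Under Cramér's condition $g(m(T))$ is bounded, so the following extends the rate found in [12] for $x=0$.

**Theorem 1.** *If $g(m(T))=O(T^{1-\omega})$ for some $\omega>0$, then for every $x\in\mathbb R$,*
$$\lim_{\varepsilon\to0}\frac{\log g(1/\mathbf T^x_\varepsilon)}{\log(1/\varepsilon)}=1\qquad\text{a.s. on }\Omega_x^*.$$

Our main results concern distributions. Without regular variation there need not be a limit law, so we use generating functions. For a positive function $\rho$ let
$$\Delta^\rho_\varepsilon(x):=\sup_{\lambda>0}\left|\mathbb E\big[(1+\lambda)^{-\mathbf T^x_\varepsilon};\Omega_x^*\big]-\mathbb P(\Omega_x^*)\frac{g(\lambda)}{g(\lambda)+\rho(\varepsilon)}\right|.$$

**Theorem 2.** *The following are equivalent.*

(a) *We have $q>0$ and*
$$\lim_{T\to\infty}\frac1T\int_1^T\operatorname{Re}\frac{1}{1-\varphi(t)}\,dt=\frac1q.$$

(b) *There is a function $\rho$ such that $\Delta_\varepsilon^\rho(x)\to0$ as $\varepsilon\to0$, for every $x\in\mathbb R$.*

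*In this case $\rho(\varepsilon)\sim1/(2q\varepsilon)$.*

By dominated convergence, (b) extends to any independent random initial position. If exceptional targets are allowed, much less is needed. Below, "in measure" refers to Lebesgue measure on bounded sets of targets $x$.

**Theorem 3.** *The following are equivalent.*

(a) *$R(T+1)\sim R(T)$ as $T\to\infty$.*

(b) *There is a function $\rho$ such that $\Delta^\rho_\varepsilon\to0$ in measure.*

(c) *There are numbers $\ell_\varepsilon(\lambda)\in[0,1]$, not depending on $x$, such that $\sup_{\lambda>0}|\mathbb E[(1+\lambda)^{-\mathbf T_\varepsilon^x}]-\ell_\varepsilon(\lambda)|\to0$ in measure.*

*In this case $\rho(\varepsilon)\asymp R(1/\varepsilon)$.*

In terms of limit laws, these theorems give the following. Part (ii) is a converse of Darling–Kac type [6].

**Corollary 1.** (i) *Let $g$ be regularly varying at $0$ with index $-\kappa$, and let $\mathbb P(\Omega_x^*)>0$. Then $\Delta_\varepsilon^\rho(x)\to0$ if and only if $g(1/\mathbf T^x_\varepsilon)/\rho(\varepsilon)\Rightarrow Y_\kappa$ conditioned on $\Omega^*_x$. In the stable case, therefore, (1) holds for all such $x$ if and only if condition (a) of Theorem 2 holds.*

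(ii) *For any recurrent non-arithmetic walk, suppose that $\mathbf T_\varepsilon^x/n_\varepsilon$ converges, for almost every $x$, to one and the same law on $(0,\infty)$. Then $R(T+1)\sim R(T)$, the function $g$ is regularly varying with index $-\kappa$ for some $\kappa\in(0,\frac12]$, and the limit is a multiple of $\mathcal E^{1/\kappa}\mathcal G_\kappa$.*

**Corollary 2.** *Condition (a) of Theorem 2 holds if $\int_1^\infty g(m(T))T^{-2}dT<\infty$, and only if $g(m(T))=o(T)$. In the stable case:*

- *if $\inf_{t\ge1}t^b|1-\varphi(t)|>0$ for some $b<\beta$, then (1) holds and $\log\mathbf T_\varepsilon^x/\log(1/\varepsilon)\to\beta$ a.s. on $\Omega_x^*$, for every $x$;*
- *if $\inf_{t\ge1}t^b|1-\varphi(t)|=0$ for some $b>\beta$, then (1) fails for some $x$.*

Cramér's condition excludes all discrete jumps. For these, both behaviours occur.

**Corollary 3.** *Let $X_1$ be uniform on $\{\pm1,\pm\theta_1,\pm\theta_2\}$, with $1,\theta_1,\theta_2$ rationally independent. For Lebesgue-almost every $(\theta_1,\theta_2)$, (1) holds for every $x$. For a residual set of pairs, the conditions of Theorem 3 fail, so that no normalization gives a limit law on $(0,\infty)$ common to almost all $x$.*

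The proof in [12] uses a local limit theorem at scale $\varepsilon$, which is not available here. We work instead with the classical equilibrium measures and capacities (see [13, 15]), and compare the capacities of one interval at two killing rates.

## 2. Auxiliary estimates for resolvents and capacities

Constants denoted $c$, or implied by $O$ and $\asymp$, depend only on $\mu$ unless indicated otherwise. We write $\hat f(t)=\int e^{itx}f(x)\,dx$, so that $\hat k(t)=(1-|t|)_+$. Put $\psi:=1-\varphi$ and $a:=\operatorname{Re}\psi\ge0$.

The measure $U_\lambda:=\sum_{n\ge0}(1+\lambda)^{-n-1}\mu^{*n}$ has Fourier transform $1/(\lambda+\psi)$, and $U_\lambda(\{0\})\uparrow1/q$ as $\lambda\downarrow0$. Set
$$u_\lambda:=\operatorname{Re}\frac1{\lambda+\psi}=v_\lambda+w_\lambda,\qquad v_\lambda:=\frac a{|\lambda+\psi|^2},\qquad w_\lambda:=\frac\lambda{|\lambda+\psi|^2}.$$
These functions are even and nonnegative. Since $u_0\ge\frac12$, we have $R(T)\ge(T-1)/2\pi$. Differentiation shows that $\lambda u_\lambda(t)$ is nondecreasing in $\lambda$, and hence so is $\lambda g(\lambda)$. Moreover,
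$$u_\lambda\le4u_y\quad\text{and}\quad|\psi|^{-2}\le4u_y/y\qquad\text{wherever }|\psi|\ge y>0,\text{ for }0\le\lambda\le y.\tag{3}$$
By the Cauchy–Schwarz inequality, $|\psi(t+s)-\psi(t)-\psi(s)|\le2\sqrt{a(t)a(s)}$. Therefore
$$|\psi(t+s)|\le2|\psi(t)|+2|\psi(s)|,\qquad a(t+s)\le2a(t)+2a(s).\tag{4}$$

For a finite signed measure $\sigma$ we have
$$\langle\hat\sigma\rangle_\varepsilon=2\pi\int k(x/\varepsilon)\,\sigma(dx),\qquad\text{where }\langle f\rangle_\varepsilon:=\varepsilon\int(1-\varepsilon|t|)_+f(t)\,dt.\tag{5}$$
As $\varepsilon\to0$ this tends to $\langle\hat\sigma\rangle:=\sigma(\{0\})$, which is also the limit of $\frac1{2T}\int_{-T}^T\hat\sigma$.

Let $V_\lambda(r):=U_\lambda((-r,r))$ and $I_\lambda(T):=\frac1{2\pi}\int_{-T}^Tu_\lambda$. By the strong Markov property, any half-open interval of length $r$ has $U_\lambda$-mass at most $V_\lambda(r)$. In particular $V_\lambda(2r)\le4V_\lambda(r)$. Since $k$ is positive on $[-4,4]$ and is $O(x^{-2})$, (5) gives $\langle u_\lambda\rangle_\varepsilon\asymp V_\lambda(\varepsilon)$. Also $\langle u_\lambda\rangle_{1/T}\le2\pi I_\lambda(T)/T\le4\langle u_\lambda\rangle_{1/(2T)}$. Hence
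$$I_\lambda(T)\asymp TV_\lambda(1/T),\qquad I_\lambda(1)\asymp g(\lambda),\qquad I_{\lambda'}(MT)\le cMI_\lambda(T)\quad(\lambda'\ge\lambda,\ M\ge1).\tag{6}$$
On $[-1,1]$ we have $t^2\le c\,a(t)$. So, by Cauchy–Schwarz,
$$\int_{-1}^1\frac{|t|}{|\lambda+\psi(t)|}\,dt\le c\sqrt{g(\lambda)}.\tag{7}$$

The first lemma says that a near-zero of $\psi$ of depth $\lambda$ contributes about $g(\lambda)$ to $R$. Its last assertion is a quantitative form of Spitzer's recurrence criterion [15, 8, 10], which we prove directly.

**Lemma 1.** (i) *We have $\int_{t-1}^{t+1}u_\lambda\le cg(\lambda)$ for all $t$ and $\lambda>0$. If $|\psi|\ge y>0$ on an interval of length at most $2$, then the integral of $u_\lambda$ over it is at most $cg(y)$, for all $\lambda\ge0$.*

(ii) *If $\lambda>0$ and $|\psi(t)|\le\lambda$, then $|\lambda+\psi(t+s)|\asymp|\lambda+\psi(s)|$ and $u_\lambda(t+s)\asymp u_\lambda(s)$ uniformly in $s$, and*
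$$g(\lambda)\le c\Big(1+\int_{t-1}^{t+1}v_\lambda\Big).$$

*Proof.* (i) By (5),
$$\int_{t-1}^{t+1}u_\lambda\le4\langle u_\lambda(t+\cdot)\rangle_{1/2}=8\pi\int k(2x)\cos(tx)\,U_\lambda(dx)\le cg(\lambda).$$
The second claim follows from this if $\lambda\ge y$, and from this and (3) if $\lambda\le y$.

(ii) By (4), $|\lambda+\psi(t+s)|\le5|\lambda+\psi(s)|$ and $\lambda+a(t+s)\le3(\lambda+a(s))$. Replacing $(t,s)$ by $(-t,t+s)$ gives the reverse bounds.

Put $J(\lambda):=\int_{-1}^1v_\lambda$ and $Q(\lambda):=\int_{-1}^1w_\lambda$. We claim that
$$Q(\lambda)\le7J(\lambda)+c\qquad\text{for all }\lambda>0.\tag{8}$$
For $\lambda\ge1$ we have $Q(\lambda)\le2$. In general, a change of variables gives
$$Q(2\lambda)=\lambda\int_{-1/2}^{1/2}\frac{ds}{|\lambda+\psi(2s)/2|^2},$$
while $|\psi(2s)/2-\psi(s)|=\frac12|\mathbb E(1-e^{isX_1})^2|\le a(s)$. Use $r^{-2}-(r+a)^{-2}\le2ar^{-3}$, and the fact that $|\psi|$ is bounded below on $[\frac12,1]$. This yields
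$$Q(\lambda)-Q(2\lambda)\le2\int_{-1}^1\frac{\lambda\,a}{|\lambda+\psi|^3}+c\lambda.$$
We sum this over the parameters $2^j\lambda<1$, $j\ge0$. With $r=|\lambda+\psi|$ we have $|2^j\lambda+\psi|\ge\max(2^j\lambda,r)$, so $\sum_j2^j\lambda|2^j\lambda+\psi|^{-3}\le\frac{10}3r^{-2}$. This proves (8).

Now let $\lambda':=32\lambda$. By (4), $a(t+s)\ge a(s)/2-\lambda$, and therefore
$$25\,v_\lambda(t+s)\ge\tfrac12v_{\lambda'}(s)-\tfrac1{32}w_{\lambda'}(s).$$
Integrating and using (8), we get $25\int_{t-1}^{t+1}v_\lambda\ge J(\lambda')/4-c$. Finally, $2\pi g(\lambda)\le64\pi g(\lambda')\le32(8J(\lambda')+c)$. ∎

Let $D(T):=\int_{1\le|t|\le T}|\psi(t)|^{-2}dt$. For $\lambda,\lambda'\ge0$,
$$\int_{1\le|t|\le T}\Big|\frac1{\lambda+\psi}-\frac1{\lambda'+\psi}\Big|\le|\lambda-\lambda'|\,D(T).\tag{9}$$

**Lemma 2.** *For $T\ge1$ and $0<\lambda\le m(T)$,*
$$m(T)D(T)\le c\big(g(m(T))+R(T)\big),\qquad I_\lambda(T)\asymp g(\lambda)+R(T).$$
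*Moreover, $R(T+1)\sim R(T)$ if and only if $g(m(T))=o(R(T))$. In that case, for each $M\ge1$, we have $R(MT)\le cMR(T)$ for all large $T$.*

*Proof.* Write $m=m(T)$. By (3), $mD(T)\le8\pi I_m(T)$ and $R(T)\le4I_m(T)$. For $\theta\in(0,1)$, (6) and (9) give
$$I_m(T)\le cI_{\theta m}(T)\le c\big(g(m)/\theta+R(T)+\theta I_m(T)\big).$$
A small fixed $\theta$ yields $I_m(T)\le c(g(m)+R(T))$, and hence the bound on $D$. The upper bound on $I_\lambda(T)$ then follows from (9). The lower bound follows from $I_\lambda(T)\ge g(\lambda)$ and $R(T)\le4I_m(T)\le cI_\lambda(T)$.

Let $m(T)$ be attained at $t$. If $t\le2$, then $g(m(T))\le g(m(2))$. Otherwise Lemma 1(ii) gives $g(m(T))\le c(1+R(t+1)-R(t-1))$. Since $R\to\infty$, the relation $R(T+1)\sim R(T)$ implies $g(m(T))=o(R(T))$. Conversely, $R(T+1)-R(T)\le cg(m(T+1))$ by Lemma 1(i).

Finally, with $m'=m(MT)$,
$$R(MT)\le4I_{m'}(MT)\le cMI_{m'}(T)\le cM(g(m')+R(T)),$$
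and $g(m')=o(R(MT))$. ∎

**Lemma 3.** *If $\int_1^\infty g(m(T))T^{-2}dT<\infty$, then condition (a) of Theorem 2 holds.*

*Proof.* For $n\ge1$ let $y_n:=\min_{[n,n+1]}|\psi|$. If $y_n<m(2^i)/4$, then $n\ge2^i$. By (4), two such indices differ by at most $1$ or by at least $2^i$. So there are at most $2T/2^i$ of them below $T$.

Fix $j$. Each index with $y_n<m(2^j)/4$ satisfies $m(2^{i+1})/4\le y_n<m(2^i)/4$ for some $i\ge j$. By Lemma 1(i), its interval contributes at most $cg(m(2^{i+1}))$ to $\int(u_0+u_\lambda)$. On the other intervals, $|u_\lambda-u_0|\le16\lambda/m(2^j)^2$. Hence
$$\limsup_{T\to\infty}\frac1T\int_1^T|u_\lambda-u_0|\le\frac{16\lambda}{m(2^j)^2}+c\sum_{i\ge j}2^{-i}g(m(2^{i+1})).$$
The right side tends to $0$ as $\lambda\to0$ and then $j\to\infty$. Since $\langle u_\lambda\rangle=U_\lambda(\{0\})\uparrow1/q$, the means of $u_0$ converge to $1/q$, and this limit is finite. ∎

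We now turn to capacities. Let $\zeta$ be independent of the walk, with $\mathbb P(\zeta\ge n)=(1+\lambda)^{-n}$, and put
$$W:=\bigcup_{0\le n\le\zeta}(S_n-\varepsilon,S_n+\varepsilon),\qquad h_\lambda^\varepsilon(x):=\mathbb P(x\in W).$$
For $|x|\ge\varepsilon$ we have $h_\lambda^\varepsilon(x)=\mathbb E[(1+\lambda)^{-\mathbf T^x_\varepsilon}]$. By the Markov property, the function
$$e_\lambda^\varepsilon:=(1+\lambda)h^\varepsilon_\lambda-\mu*h^\varepsilon_\lambda$$
vanishes outside $(-\varepsilon,\varepsilon)$. Inside, it is positive and increasing in $\lambda$. Iterating its definition gives $h_\lambda^\varepsilon=U_\lambda*e_\lambda^\varepsilon$. Set
$$C_\lambda(\varepsilon):=\int e^\varepsilon_\lambda=\lambda\int h_\lambda^\varepsilon=\lambda\,\mathbb E|W|,\qquad\nu_\lambda^\varepsilon:=e_\lambda^\varepsilon/C_\lambda(\varepsilon).$$
Integrate $h^\varepsilon_\lambda=U_\lambda*e^\varepsilon_\lambda$ over $(-2\varepsilon,2\varepsilon)$ and over $(-\varepsilon,\varepsilon)$. This gives $C_\lambda(\varepsilon)V_\lambda(\varepsilon)\le4\varepsilon$ and
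$$C_\lambda(\varepsilon)\,U_\lambda(\{0\})\le2\varepsilon\le C_\lambda(\varepsilon)V_\lambda(2\varepsilon),\qquad\text{so that}\quad1/C_\lambda(\varepsilon)\asymp I_\lambda(1/\varepsilon).\tag{10}$$
The set $W$ has at most $|W|/2\varepsilon$ components. Therefore, for $r\ge\varepsilon$ and $y\in\mathbb R$,
$$1\le\frac{C_\lambda(r)}{C_\lambda(\varepsilon)}\le\frac r\varepsilon,\qquad\|h^\varepsilon_\lambda-h^\varepsilon_\lambda(\cdot-y)\|_1\le\min\Big(2,\frac{|y|}\varepsilon\Big)\|h_\lambda^\varepsilon\|_1.\tag{11}$$
These bounds let us discard all frequencies much larger than $1/\varepsilon$, whatever the behaviour of $\varphi$ there. The result is the following estimate, on which all three theorems rest.

**Proposition 1.** *Let $0<\varepsilon\le1$, $M\ge4$ and $\Lambda>0$. Put $\rho:=1/C_\Lambda(\varepsilon)$ and*
$$\eta:=M^{-1/2}+\rho^{-1/2}+\frac{g(\Lambda)+\Lambda D(M/\varepsilon)}\rho.$$
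*If $\eta$ is smaller than a suitable constant, then*
$$C_\lambda(\varepsilon)\,(g(\lambda)+\rho)=1+O(\eta)\qquad\text{for }0<\lambda\le\Lambda,\tag{12}$$
*and for all $\lambda>0$, $L\ge1$ and $|x|\le L$,*
$$-c_L\eta\le h_\lambda^\varepsilon(x)-\frac{g(\lambda)}{g(\lambda)+\rho}\le h_\Lambda^{2\varepsilon}(x)+c_L\eta.\tag{13}$$

*Proof.* For $\lambda>\Lambda$, (13) follows from monotonicity in $\lambda$ and $\varepsilon$. So let $\lambda\le\Lambda$. Put $\delta:=\varepsilon/M$ and $k_\delta(x):=k(x/\delta)/\delta$.

(i) For a probability density $\nu$ supported in $[-2,2]$, let $\Phi_\nu:=(U_\lambda-U_\Lambda)*k_\delta*\nu$. Then
$$\Phi_\nu(x)=\frac1{2\pi}\int e^{-itx}\hat k(\delta t)\hat\nu(t)\Big(\frac1{\lambda+\psi(t)}-\frac1{\Lambda+\psi(t)}\Big)dt.$$
The factor in front of the bracket is bounded by $1$ and vanishes for $|t|\ge M/\varepsilon$. For $|x|\le L$ it differs from $\hat k(t)$ by at most $(L+4)|t|$ on $[-1,1]$. By (7) and (9),
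$$|\Phi_\nu(x)-g(\lambda)|\le c_L\sqrt{g(\lambda)}+g(\Lambda)+\Lambda D(M/\varepsilon)\le c_L\eta\,(g(\lambda)+\rho).\tag{14}$$

(ii) In this step we suppress $\varepsilon$. Since $h_\lambda=h_\Lambda=1$ on $(-\varepsilon,\varepsilon)$, the definition of $e_\lambda$ gives
$$C_\Lambda-C_\lambda=(e_\Lambda*h_\lambda-e_\lambda*h_\Lambda)(0)=(\Lambda-\lambda)(h_\Lambda*h_\lambda)(0).$$
By (11),
$$\Lambda\|h_\Lambda-k_\delta*h_\Lambda\|_1\le C_\Lambda\int k(y)\min(2,|y|/M)\,dy\le cM^{-1/2}C_\Lambda.$$
As $0\le h_\lambda\le1$, we may thus replace $h_\Lambda$ by $k_\delta*h_\Lambda$ with an error $O(\eta C_\Lambda)$. The resolvent identity $(\Lambda-\lambda)U_\Lambda*U_\lambda=U_\lambda-U_\Lambda$ now gives
$$C_\Lambda-C_\lambda=C_\Lambda C_\lambda\,\Phi_{\nu_\Lambda*\nu_\lambda}(0)+O(\eta C_\Lambda).$$
Multiplying by $\rho$ and using (14) proves (12).

(iii) Let $r$ be one of $r_\pm:=(1\pm M^{-1/2})\varepsilon$. Then
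$$k_\delta*h_\lambda^r=C_\lambda(r)\,\Phi_{\nu_\lambda^r}+k_\delta*U_\Lambda*e_\lambda^r.$$
By (11), (12) and (14), the first term on the right is $g(\lambda)/(g(\lambda)+\rho)+O_L(\eta)$ on $[-L,L]$. The second lies between $0$ and $k_\delta*h_\Lambda^r$, because $0\le e_\lambda^r\le e_\Lambda^r$.

For $|y|\le\varepsilon M^{-1/2}$, inclusion of intervals gives
$$h_\lambda^{r_-}(x-y)\le h_\lambda^\varepsilon(x)\le h_\lambda^{r_+}(x-y),\qquad h_\Lambda^{r_+}(x-y)\le h_\Lambda^{2\varepsilon}(x).$$
The remaining $y$ have $k_\delta$-mass $O(M^{-1/2})$. Integrating against $k_\delta$ proves (13). ∎

To control the term $h^{2\varepsilon}_\Lambda$ we use a version of the classical second moment bound by an energy.

**Lemma 4.** *For $0<\lambda\le1$ and any probability measure $\sigma$,*
$$\Big(\int h_\lambda^{2\varepsilon}\,d\sigma\Big)^2\le c\,\big\langle|\hat\sigma|^2u_\lambda\big\rangle_\varepsilon.$$

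*Proof.* Let $W$ be formed with radius $2\varepsilon$. Apply the strong Markov property at the first time that $y$ or $y'$ is covered. This gives
$$\mathbb P(y,y'\in W)\le h_\lambda^{4\varepsilon}(y'-y)+h_\lambda^{4\varepsilon}(y-y').$$
Hence $(\mathbb E\,\sigma(W))^2\le\mathbb E[\sigma(W)^2]\le2\iint h_\lambda^{4\varepsilon}(y-y')\,\sigma(dy)\sigma(dy')$. Also
$$h_\lambda^{4\varepsilon}(y)\le2U_\lambda((y-4\varepsilon,y+4\varepsilon))\le c\int k\Big(\frac{z-y}\varepsilon\Big)U_\lambda(dz).$$
The claim follows from (5), since the imaginary part of $1/(\lambda+\psi)$ is odd. ∎

## 3. Almost sure convergence: Proof of Theorem 1

We may assume $\omega<1$. By Lemma 3, $R(T)\asymp T$ for large $T$.

For the upper bound, take $M:=\varepsilon^{-\omega/4}$ and $\Lambda:=m(M/\varepsilon)/M^2$. Then
$$g(\Lambda)\le M^2g(m(M/\varepsilon))\le c/(M\varepsilon),$$
and Lemma 2 gives $\Lambda D(M/\varepsilon)\le c/(M\varepsilon)$. By (10) and Lemma 2, Proposition 1 applies with $\rho\asymp1/\varepsilon$ and $\eta=O(\varepsilon^{\omega/8})$.

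Fix $\xi>1$ and define $\lambda$ by $g(\lambda)=\varepsilon^{-\xi}$. Choose $x'=x\pm\varepsilon$ with $|x'|\ge\varepsilon$, so that $\mathbf T^x_{2\varepsilon}\le\mathbf T^{x'}_\varepsilon$. By (13), for small $\varepsilon$,
$$\mathbb P\big(g(1/\mathbf T^x_{2\varepsilon})>\varepsilon^{-\xi}\big)=\mathbb P(\mathbf T_{2\varepsilon}^x>1/\lambda)\le2\big(1-h^\varepsilon_\lambda(x')\big)=O_x(\varepsilon^{\xi-1}+\varepsilon^{\omega/8}).$$
By the Borel–Cantelli lemma along $\varepsilon=2^{-j}$ and monotonicity, the upper limit in the theorem is a.s. at most $\xi$.

For the lower bound, fix $\xi\in(1-\omega,1)$. Put $\varepsilon_j:=2^{-j/\xi}$ and $m_j:=m(1/\varepsilon_j)$, and define $\lambda_j$ by $g(\lambda_j)=2^j$. The ratio $g(m_j)/g(\lambda_j)$ decays geometrically. Since $\lambda g(\lambda)$ is nondecreasing, so does $\lambda_j/m_j$.

Let $E_j$ be the event that $|S_n-x|<\varepsilon_j$ for some $n\in[1/\lambda_j,1/\lambda_{j+1}]$. Take independent geometric times $\zeta',\zeta''$ as above, with parameters $\lambda_j$ and $\lambda_{j+1}$. For large $j$, the interval $[\zeta',\zeta'+\zeta'']$ contains all integers of that range with probability at least $1/(2e)$. So
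$$\mathbb P(E_j)\le2e\int h^{\varepsilon_j}_{\lambda_{j+1}}\,d\sigma_j,$$
where $\sigma_j$ is the law of $x-S_{\zeta'}$. As $|\hat\sigma_j|=\lambda_j/|\lambda_j+\psi|$, Lemmas 4 and 2 give
$$\mathbb P(E_j)^2\le c\,\varepsilon_j\Big(g(\lambda_{j+1})+\frac{\lambda_j^2}{m_j^2}I_{\lambda_{j+1}}(1/\varepsilon_j)\Big)\le c\Big(2^j\varepsilon_j+\frac{\lambda_j^2}{m_j^2}\Big).$$
Thus $\sum_j\mathbb P(E_j)<\infty$, and almost surely $|S_n-x|\ge g(1/n)^{-1/\xi}$ for all large $n$. On $\Omega_x^*$ we have $\mathbf T^x_\varepsilon\to\infty$, so that $g(1/\mathbf T^x_\varepsilon)\ge\varepsilon^{-\xi}$ for small $\varepsilon$. Letting $\xi\to1$ in both bounds finishes the proof. ∎

## 4. Convergence in distribution for most targets: Proof of Theorem 3

*(a) implies (b).* For fixed $M\ge4$ take $\Lambda=m(M/\varepsilon)/M^2$. By Lemma 2,
$$g(\Lambda)\le M^2g(m(M/\varepsilon))=o(R(1/\varepsilon)),\qquad\Lambda D(M/\varepsilon)\le cR(1/\varepsilon)/M$$
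for small $\varepsilon$. If $M=M_\varepsilon\to\infty$ slowly enough, we therefore obtain $\Lambda=\Lambda_\varepsilon\to0$ with
$$g(\Lambda)+\Lambda D(M/\varepsilon)=o(R(1/\varepsilon)).\tag{15}$$
Put $\rho(\varepsilon):=1/C_\Lambda(\varepsilon)$. Then $\rho(\varepsilon)\asymp R(1/\varepsilon)$ by (10) and Lemma 2, and $\eta\to0$ in Proposition 1. Moreover, by (6) and (11),
$$\int_{-L}^Lh_\Lambda^{2\varepsilon}\le C_\Lambda(2\varepsilon)\sup_yU_\Lambda([y-L,y+L])\le c_L\,\frac{g(\Lambda)}{\rho(\varepsilon)}\to0.$$
So (13) gives (b). Any other function satisfying (b) is asymptotic to this $\rho$, because $g$ takes every positive value.

It is clear that (b) implies (c).

*(c) implies (a).* Suppose that (a) fails. By Lemma 2 there are $T_j\to\infty$ and $c_0>0$ with $g(m(T_j))\ge c_0R(T_j)$. Let $m(T_j)$ be attained at $t_j$, and write $\lambda_j:=|\psi(t_j)|=m(t_j)$. Then $\lambda_j\to0$, and hence $t_j\to\infty$.

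Drop the index $j$ and take $\varepsilon:=1/t$. By (10) and Lemma 2, $C_\lambda(\varepsilon)g(\lambda)$ is bounded away from $0$ along the sequence. With $\nu=\nu_\lambda^\varepsilon$,
$$\int e^{itx}h_\lambda^\varepsilon(x)k(x)\,dx=\frac{C_\lambda(\varepsilon)}{2\pi}\int_{-1}^1\frac{\hat k(s)\,\hat\nu(t+s)}{\lambda+\psi(t+s)}\,ds.$$
Here $|\hat\nu(t)|\ge\cos1$ and $|\hat\nu(t+s)-\hat\nu(t)|\le|s|$. By Lemma 1(ii) and (7), the modulus of the right side is at least
$$C_\lambda(\varepsilon)\big(c^{-1}g(\lambda)-c\sqrt{g(\lambda)}\big),$$
which stays away from $0$. But by (c) and bounded convergence, the left side equals $\ell_\varepsilon(\lambda)\hat k(t)+o(1)=o(1)$. This is a contradiction. ∎

## 5. Convergence in distribution for every target: Proof of Theorem 2

We need one more lemma. It is related to the renewal theorem on countable groups [8].

**Lemma 5.** *If $q>0$, then $\langle v_\lambda\rangle\to1/q$ as $\lambda\to0$.*

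*Proof.* The functions $u_\lambda$, $w_\lambda$ and $v_\lambda$ are Fourier transforms of finite signed measures, so their means exist. As $\lambda\downarrow0$, $\langle u_\lambda\rangle\to1/q$, and $\langle v_\lambda\rangle$ increases to a finite limit. We must show that $\langle w_\lambda\rangle\to0$.

Fix $K\ge1$ and $\lambda_0>0$, and put $y:=K\lambda$. Where $|\psi|\ge y$, we have $w_\lambda\le4u_y/K$ by (3). If $[n,n+1]$ contains a point at which $|\psi|<y$, then by Lemma 1,
$$\int_n^{n+1}w_\lambda\le cg(\lambda)\le cKg(y),\qquad g(y)\le c\Big(1+\int_{n-1}^{n+2}v_y\Big).$$
Now $v_{\lambda_0}\le1/\lambda_0$ and $g(y)\to\infty$ as $\lambda\to0$. So for small $\lambda$ the second bound gives $g(y)\le c\int_{n-1}^{n+2}(v_y-v_{\lambda_0})$, with a nonnegative integrand. Summing over $n$,
$$\langle w_\lambda\rangle\le\frac4{Kq}+cK\big(\langle v_y\rangle-\langle v_{\lambda_0}\rangle\big).$$
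Let $\lambda\to0$, then $\lambda_0\to0$, and then $K\to\infty$. ∎

Each of the conditions in Theorem 2 implies those of Theorem 3. In both directions we may therefore use the $\Lambda=\Lambda_\varepsilon$ and $\rho$ of Section 4. From (9), (15) and an integration by parts,
$$\langle u_\Lambda\rangle_\varepsilon=2\pi\varepsilon^2\int_1^{1/\varepsilon}R(t)\,dt+o\big(\varepsilon R(1/\varepsilon)\big).\tag{16}$$

*(a) implies (b).* Since $R(T)\sim T/(\pi q)$, (16) gives $\langle u_\Lambda\rangle_\varepsilon\to1/q$. In (5) the atom of $U_\Lambda$ at $0$ already contributes $U_\Lambda(\{0\})\to1/q$. Hence $V_\Lambda(2\varepsilon)\to1/q$, and (10) yields $\rho(\varepsilon)\sim1/(2q\varepsilon)$.

We next show that, for every $x$,
$$\lim_{K\to\infty}\limsup_{\varepsilon\to0}\mathbb E\big[h_\Lambda^{2\varepsilon}(x-S_K)\big]=0.\tag{17}$$
By Lemma 4, the square of this expectation is at most $c\langle|\varphi|^{2K}u_\Lambda\rangle_\varepsilon$. Fix $\lambda>0$. For small $\varepsilon$ we have $u_\Lambda\ge v_\lambda$, and always $v_\lambda\le1/\lambda$. Thus
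$$\big\langle|\varphi|^{2K}u_\Lambda\big\rangle_\varepsilon\le\langle u_\Lambda-v_\lambda\rangle_\varepsilon+\frac1\lambda\big\langle|\varphi|^{2K}\big\rangle_\varepsilon\ \underset{\varepsilon\to0}{\longrightarrow}\ \frac1q-\langle v_\lambda\rangle+\frac1\lambda\sum_y\mathbb P(S_K=y)^2.$$
The last sum tends to $0$ as $K\to\infty$, because $\mu$ is not degenerate. Letting $\lambda\to0$ afterwards, we get (17) from Lemma 5.

Now fix $x$ and $K$, and write $\mathbf T=\mathbf T^x_\varepsilon$. By the Markov property,
$$\mathbb E\big[(1+\lambda)^{-\mathbf T};\mathbf T\ge K\big]=(1+\lambda)^{-K}\,\mathbb E\big[h_\lambda^\varepsilon(x-S_K);\mathbf T\ge K\big].$$
As $\varepsilon\to0$, the event $\{\mathbf T\ge K\}$ increases to $\Omega_{x,K}:=\{S_n\ne x\text{ for }1\le n<K\}$. We apply (13) where $|x-S_K|\le L$, and let $L\to\infty$ after $\varepsilon\to0$. This shows that the supremum over $\lambda\le\Lambda$ in the definition of $\Delta_\varepsilon^\rho(x)$ has upper limit at most
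$$2\,\mathbb P(\Omega_{x,K}\setminus\Omega_x^*)+\limsup_{\varepsilon\to0}\mathbb E\big[h_\Lambda^{2\varepsilon}(x-S_K)\big].$$
By (17), this tends to $0$ as $K\to\infty$. For $\lambda>\Lambda$, both terms in $\Delta^\rho_\varepsilon(x)$ are bounded by their values at $\Lambda$, which tend to $0$. This proves (b).

*(b) implies (a).* Suppose first that $q=0$. Then $\mu$ is purely atomic, and the walk is recurrent on the countable group $H$ generated by its atoms. So it visits every point of $H$ almost surely. As the walk is non-arithmetic, $H$ is dense.

For $y\in H$ and all small $\varepsilon$, every $x\in(y-\varepsilon,y+\varepsilon)$ therefore satisfies $\mathbb E[(1+\Lambda_\varepsilon)^{-\mathbf T_\varepsilon^x}]>\frac12$. By Baire's theorem, some $x\notin H$ satisfies this inequality for arbitrarily small $\varepsilon$. Since $\mathbb P(\Omega_x^*)=1$ and $g(\Lambda_\varepsilon)/\rho(\varepsilon)\to0$, this contradicts (b). Hence $q>0$.

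Fix $L\ge1$. By (15) and Lemma 2, $g(\Lambda_\varepsilon)/\rho(L\varepsilon)\to0$. So (b) at $x=0$ gives
$$\mathbb E\big[(1+\Lambda)^{-\mathbf T^0_{L\varepsilon}};\Omega_0^*\big]\to0.$$
Let $p_\varepsilon$ be the probability that $0<|S_n|<L\varepsilon$ for some $n\le\zeta$, where $\zeta$ has parameter $\Lambda$. The time of the last visit to $0$ is a.s. finite, so such an $n$ precedes it with probability $o(1)$. Decomposing according to that time,
$$p_\varepsilon\le o(1)+\sum_{j\ge0}\mathbb P(S_j=0)\,\mathbb E\big[(1+\Lambda)^{-\mathbf T^0_{L\varepsilon}};\Omega_0^*\big]\to0.$$
By the strong Markov property,
$$V_\Lambda(L\varepsilon)\le1/q+p_\varepsilon V_\Lambda(2L\varepsilon)\le1/q+4p_\varepsilon V_\Lambda(L\varepsilon).$$
Thus $V_\Lambda(L\varepsilon)\to1/q$ for every $L\ge1$. In particular $\varepsilon R(1/\varepsilon)\asymp V_\Lambda(\varepsilon)$ is bounded.

In formula (5) for $\langle u_\Lambda\rangle_\varepsilon$, the region $|x|<L\varepsilon$ contributes $1/q+o(1)$, and the rest contributes at most $cV_\Lambda(\varepsilon)/L$. So $\langle u_\Lambda\rangle_\varepsilon\to1/q$, and (16) gives $\int_1^TR\sim T^2/(2\pi q)$. Since $R$ is monotone, $R(T)\sim T/(\pi q)$, which is (a). ∎

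## 6. Limit laws and examples

*Proof of (2).* Choose $\delta\in(0,1]$ with $|\varphi|<1$ on $(0,\delta]$. By (7),
$$g(\lambda)\sim\sum_{n\ge0}\frac{p_n}{(1+\lambda)^{n+1}}\quad(\lambda\to0),\qquad p_n:=\frac1{2\pi}\int\hat k(t/\delta)\varphi(t)^n\,dt.$$
As in the usual proof of the local limit theorem [16], we have $|\varphi(s/A_n)|^n\le e^{-c|s|^{1/2}}$ for $1\le|s|\le\delta A_n$ and large $n$. Dominated convergence gives $p_n\sim f_X(0)/A_n$. Since $G$ is regularly varying with index $1/\beta$, Karamata's theorem yields (2). ∎

*Proof of Corollary 1.* (i) We condition on $\Omega_x^*$ and write $\mathbf T=\mathbf T_\varepsilon^x$. As $\mathbf T\to\infty$, either property forces $\rho(\varepsilon)\to\infty$. Define $\lambda_y$ by $g(\lambda_y)=y\rho(\varepsilon)$. By monotonicity in $\lambda$, $\Delta_\varepsilon^\rho(x)\to0$ if and only if
$$\mathbb E\big[(1+\lambda_y)^{-\mathbf T}\big]\to\frac y{1+y}\qquad\text{for all }y>0.\tag{18}$$

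If $\kappa>0$, then $\lambda_y\sim y^{-1/\kappa}\lambda_1$. So (18) says that $\lambda_1\mathbf T$ converges to the law with Laplace transform $1/(1+z^\kappa)$, which is that of $\mathcal E^{1/\kappa}\mathcal G_\kappa$. By regular variation, this is equivalent to $g(1/\mathbf T)/g(\lambda_1)\Rightarrow Y_\kappa$.

If $\kappa=0$ and $y'<y<y''$, then $\lambda_{y''}=o(\lambda_y)$ and $\lambda_y=o(\lambda_{y'})$. Hence
$$\mathbb P(\mathbf T\le1/\lambda_{y'})-o(1)\le\mathbb E\big[(1+\lambda_y)^{-\mathbf T}\big]\le\mathbb P(\mathbf T\le1/\lambda_{y''})+o(1).$$
Since $\{\mathbf T\le1/\lambda_y\}=\{g(1/\mathbf T)\le y\rho(\varepsilon)\}$, (18) is equivalent to convergence to $Y_0$. The statement about (1) now follows from (2) and Theorem 2.

(ii) Let $\ell$ be the Laplace transform of the limit. The Laplace transforms of $\mathbf T^x_\varepsilon/n_\varepsilon$ converge to $\ell$ uniformly on $[0,\infty)$, so condition (c) of Theorem 3 holds. With $\tilde g(z):=g(e^z-1)$, condition (b) then gives
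$$\frac{\tilde g(z/n_\varepsilon)}{\rho(\varepsilon)}\to\frac{\ell(z)}{1-\ell(z)}\in(0,\infty)\qquad\text{for all }z>0,$$
and $n_\varepsilon\to\infty$. Apply (12) at $\varepsilon=1/j$ and $\varepsilon=1/(j+1)$, with $g(\lambda)=\rho(1/j)$. Together with (11), this shows that $\rho(1/j)\sim\rho(1/(j+1))$.

We now use Lemma 3 of [7, Section VIII.8]: if $F$ is monotone, $a_j\to\infty$, $b_{j+1}/b_j\to1$, and $b_jF(a_jx)$ has a finite positive limit for all $x>0$, then $F$ is regularly varying and the limit is a multiple of a power of $x$. So $g$ is regularly varying with some index $-\kappa$, and $\ell(z)=1/(1+bz^\kappa)$ for some $b>0$. Here $\kappa>0$ because $\ell$ is strictly decreasing. Finally $\kappa\le\frac12$, because $g(\lambda)\le\int_{-1}^1(\lambda+a)^{-1}=O(\lambda^{-1/2})$. ∎

*Proof of Corollary 2.* Sufficiency is Lemma 3, and necessity follows from Lemma 2. In the stable case, $g(\lambda)=\lambda^{-1/\beta+o(1)}$ by (2). The first hypothesis thus gives $g(m(T))\le T^{b/\beta+o(1)}$, so that Theorems 1 and 2 apply. The second gives $g(m(T))\ge T^{b/\beta+o(1)}$ along a sequence, which excludes $g(m(T))=o(T)$. ∎

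*Proof of Corollary 3.* Here $\beta=2$. Let $\|\cdot\|$ denote the distance to $\mathbb Z$. For an integer $n$ and $|s|\le\frac12$, with constants depending on the pair,
$$\psi(2\pi(n+s))\asymp s^2+\|n\theta_1\|^2+\|n\theta_2\|^2.$$
By the Borel–Cantelli lemma, almost every pair satisfies $\inf_{n\ge1}n^{3/4}\max_i\|n\theta_i\|>0$. For such pairs Corollary 2 applies with $b=3/2$.

Now let $(\theta_1,\theta_2)$ tend to a rational pair with least common denominator $n$. Then $R(2\pi n-1)$ stays bounded, while $R(2\pi n+1)\to\infty$ by Fatou's lemma. For each $N$, the rational pairs with $n\ge N$ are dense. By Baire's theorem, a residual set of pairs therefore satisfies $R(2\pi n+1)>2R(2\pi n-1)$ for infinitely many $n$. For these pairs condition (a) of Theorem 3 fails, and Corollary 1(ii) excludes a common limit law. ∎
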